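\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[numbers]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tr}{\operatorname{Tr}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\usepackage[hidelinks]{hyperref}
\title{Exact Solution of the Exponential Hedging Problem\\ with Delayed Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We solve the exponential-utility hedging problem in the multidimensional Bachelier model for an investor who sees prices with a delay. For every delay, every risk aversion and every Borel European payoff, the indifference price is given by a closed formula involving two Gaussian integrals and a finite-dimensional convex minimization. When the price is finite, the unique optimal strategy is a delta hedge of a modified payoff, evaluated at the last observed price corrected by the positions held since that observation. For Asian and discretely monitored claims, the price is given by a finite-dimensional semilinear equation. We compute its scaling limit for small delay and high risk aversion, and show that the volatility-control formula known for European claims fails for path-dependent ones. As an application, we identify the value of delayed semistatic hedging with an entropic transport cost.
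\end{abstract}

\section{Introduction}
Consider a market in which the prices of $d$ risky assets are the coordinates of a standard Brownian motion $W:=(W_t)_{t\ge0}$, and denote by $(\F_t)_{t\ge0}$ the augmented filtration of $W$. An investor trades at the current prices but observes them with a delay $h\in(0,1)$. Her strategies form the set $\A_h$ of all $\R^d$-valued processes $\gamma=(\gamma_t)_{t\in[0,1]}$ that are progressively measurable with respect to $(\F_{(t-h)^+})_{t\in[0,1]}$ and satisfy $\int_0^1|\gamma_t|^2\,dt<\infty$ almost surely. No further admissibility condition is imposed, and strategies that agree $dt\otimes d\Pp$-almost everywhere are identified.

Write $V(\gamma):=\int_0^1\gamma_t\cdot dW_t$ for the gain from trading. For a claim $F$ and a risk aversion $\alpha>0$, we study
\begin{equation}\label{eq:problem}
\pi_{h,\alpha}(F):=\inf_{\gamma\in\A_h}J(F,\gamma),\qquad
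J(F,\gamma):=\frac1\alpha\log\E\left[e^{\alpha(F-V(\gamma))}\right].
\end{equation}
This is the seller's utility indifference price of $F$, and a minimizer is an optimal hedge. Because of the delay, the problem is not Markovian in the observed price. General approaches to control with delay lead to equations in infinite dimension; see \cite{SaporitoZhang2019,GozziMasiero2017}.

For a European claim $F=f(W_1)$ with a general payoff, problem \eqref{eq:problem} has been studied asymptotically, with $d=1$, $\alpha=A/h$ and $h\downarrow0$. Bank and Dolinsky \cite{BankDolinsky2021} proved that, for continuous $f\ge0$ of strictly subquadratic growth,
\begin{equation}\label{eq:BD}
\lim_{h\downarrow0}\pi_{h,A/h}(f(W_1))
=\sup_\beta\E\left[f\left(\int_0^1\beta_t\,dW_t\right)-\frac1{2A}\int_0^1(\beta_t-1)^2\,dt\right],
\end{equation}
where $\beta$ runs over bounded predictable processes. Their proof uses duality. As Dolinsky \cite{Dolinsky2026} points out, it does not produce explicit asymptotically optimal portfolios. The paper \cite{Dolinsky2026} evaluates instead a prescribed strategy, the delayed frictionless delta. For $A=1$ and smooth convex $f$, it computes the limiting cost of this strategy when $\sup f''<1/2$, and shows that the limit is infinite when $\sup f''>1/2$.

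For a fixed delay, the exact solutions that we know of are all linear-quadratic. They treat investment in Gaussian markets \cite{DolinskyZuk2023,Dolinsky2025,Dolinsky2026OU} and semistatic hedging under a Gaussian pricing rule \cite{DolinskyZuk2025}. In these cases the optimal strategy is an affine function of the observed path.

We show that \eqref{eq:problem} can be solved exactly, without a limit and without any assumption on the European payoff. For all $d$, $h$, $\alpha$ and every Borel function $f$,
\begin{equation}\label{eq:intro}
\pi_{h,\alpha}(f(W_1))=\inf_{z\in\R^d}\left\{\frac1\alpha\E\left[\log\E\left[e^{\alpha f(z+W_1)}\mid\F_{1-h}\right]\right]+\frac{|z|^2}{2\alpha h}\right\}.
\end{equation}
When this value is finite, the optimal strategy is given by the feedback rule \eqref{eq:strategy} below. This supplies the portfolios missing from \cite{BankDolinsky2021,Dolinsky2026}, and they are optimal for each $h$. Laplace's method applied to \eqref{eq:intro} extends the limit theorem \eqref{eq:BD} to several assets, discontinuous payoffs and quadratic growth.

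The method also applies to Lipschitz functions of finitely many Wiener integrals, such as Asian and discretely monitored options. Their scaling limit has a new feature. At each monitoring date the value is transformed by a Hamilton--Jacobi equation whose Hamiltonian need not be convex, and the limiting price can exceed the expected payoff in every martingale model. This contrasts with hedging on a discrete time grid, where the limit for path-dependent claims is a volatility-control problem \cite{CohenDolinsky2022}.

The idea behind the proofs is that the factor $e^{-\alpha V(\gamma)}$ acts as a Cameron--Martin shift of the price path by $-\alpha\int_0^\cdot\gamma_s\,ds$. A delay in observation then becomes a delay in the input of a linear system. Such a delay can be removed by adding the pending inputs to the state. This device is Artstein's reduction \cite{Artstein1982}; see \cite{Velho2023} for a version with additive noise. In our problem the quadratic term produced by the optimization cancels the one produced by risk aversion, and the heat equation remains. The verification follows the martingale optimality principle, as in \cite{HuImkellerMuller2005}, with additional arguments to cover arbitrary strategies and payoffs.

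Section~\ref{sec:preliminary} contains the identity on which everything rests. The main results and their consequences are stated in Section~\ref{sec:main}, and Section~\ref{sec:auxiliary} provides the lemmas. The two inequalities in \eqref{eq:intro} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. Path-dependent claims are treated in Section~\ref{sec:path}.

\section{Preliminary result}\label{sec:preliminary}
Throughout, $T:=1-h$, strategies are extended by zero beyond time one, and $|\cdot|$ is the Euclidean norm of a vector or a matrix. Let $k:[0,\infty)\to\R^{n\times d}$ be a bounded Borel function that vanishes on $[1,\infty)$, and put $K:=kk^\top$. For $\gamma\in\A_h$, define
\begin{equation}\label{eq:Z}
Z_t^\gamma:=\int_0^tk(s)\,dW_s-\alpha\int_t^{t+h}k(s)\gamma_s\,ds,\qquad t\in[0,1].
\end{equation}
Since the positions on $[t,t+h]$ are $\F_t$-measurable, $Z^\gamma$ is continuous and adapted to $(\F_t)$. In particular, $Z_0^\gamma$ is deterministic. Consider the equation
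\begin{equation}\label{eq:pde}
\partial_tw+\frac12\Tr\bigl(K(t)D^2w\bigr)+\frac\alpha2\nabla w\cdot\bigl(K(t)-K(t+h)\bigr)\nabla w=0.
\end{equation}
We call $w\in C([r,r']\times\R^n)$ a \emph{regular solution} on $[r,r']$ if, outside finitely many times, it is of class $C^{1,2}$, solves the equation, and has a gradient that is bounded on bounded sets. For such a function set
\begin{equation}\label{eq:R}
R_t^\gamma:=w(t,Z_t^\gamma)+\frac\alpha2\int_t^{t+h}|\gamma_s|^2\,ds-\int_0^t\gamma_s\cdot dW_s.
\end{equation}

\begin{proposition}\label{prop:identity}
Let $w$ be a regular solution of \eqref{eq:pde} on $[r,r']\subset[0,1]$, and let $\gamma\in\A_h$. Put
\[
\xi_t:=k(t)^\top\nabla w(t,Z_t^\gamma)-\gamma_t,\qquad
D_{r,r'}:=\exp\left(\alpha\int_r^{r'}\xi_t\cdot dW_t-\frac{\alpha^2}2\int_r^{r'}|\xi_t|^2\,dt\right).
\]
Then, almost surely,
\begin{equation}\label{eq:identity}
e^{\alpha R_{r'}^\gamma}=e^{\alpha R_r^\gamma}\,D_{r,r'}\,
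\exp\left(\frac{\alpha^2}2\int_r^{r'}\bigl|\gamma_{t+h}-k(t+h)^\top\nabla w(t,Z_t^\gamma)\bigr|^2\,dt\right).
\end{equation}
\end{proposition}
\begin{proof}
Write $y_t:=k(t)^\top\nabla w(t,Z_t^\gamma)$ and $\bar y_t:=k(t+h)^\top\nabla w(t,Z_t^\gamma)$. We have
\[
dZ_t^\gamma=k(t)\,dW_t+\alpha\bigl(k(t)\gamma_t-k(t+h)\gamma_{t+h}\bigr)\,dt.
\]
Away from the exceptional times, It\^o's formula and \eqref{eq:pde} give
\[
dw(t,Z_t^\gamma)=y_t\cdot dW_t+\alpha\left(y_t\cdot\gamma_t-\bar y_t\cdot\gamma_{t+h}-\frac12|y_t|^2+\frac12|\bar y_t|^2\right)dt.
\]
The other two terms in \eqref{eq:R} contribute $\frac\alpha2(|\gamma_{t+h}|^2-|\gamma_t|^2)\,dt-\gamma_t\cdot dW_t$. Completing the two squares, we get
\[
dR_t^\gamma=\xi_t\cdot dW_t-\frac\alpha2|\xi_t|^2\,dt+\frac\alpha2|\gamma_{t+h}-\bar y_t|^2\,dt.
\]
The integrated form extends across the exceptional times by continuity.
\end{proof}

The position $\gamma_{t+h}$ may depend on $\F_t$, so the investor can make the last factor in \eqref{eq:identity} equal to one. For a European claim we take $n=d$ and $k:=\one_{[0,1)}I$, where $I$ is the identity matrix. Then $K(t)=K(t+h)$ for $t<T$, and on this interval \eqref{eq:pde} is the backward heat equation. On $[T,1]$ it is the backward heat equation for $e^{\alpha w}$. This explains the form of \eqref{eq:intro}.

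\section{Main results}\label{sec:main}
For a Borel function $f:\R^d\to\R$, $t\in[0,T]$ and $z\in\R^d$, define
\begin{equation}\label{eq:gw}
g(z):=\frac1\alpha\log\E\left[e^{\alpha f(z+W_h)}\right],\quad
w(t,z):=\E\left[g(z+W_{T-t})\right],\quad
\Phi(z):=w(0,z)+\frac{|z|^2}{2\alpha h}.
\end{equation}
By Lemma~\ref{lem:convex} below, these functions are well defined with values in $(-\infty,+\infty]$.

\begin{theorem}\label{thm:european}
Let $h\in(0,1)$, $\alpha>0$, and let $f:\R^d\to\R$ be Borel.
\begin{enumerate}
\item The indifference price is
\begin{equation}\label{eq:price}
\pi_{h,\alpha}(f(W_1))=\inf_{z\in\R^d}\Phi(z).
\end{equation}
\item Suppose that this value is finite. Then the convex function $\Phi$ has a unique minimizer $z_*$, the function $w$ is smooth on $(0,T]\times\R^d$, and the equation
\begin{equation}\label{eq:strategy}
\hat\gamma_t=\begin{cases}
-z_*/(\alpha h),&0\le t\le h,\\[4pt]
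\displaystyle\nabla w\left(t-h,\;W_{t-h}-\alpha\int_{t-h}^t\hat\gamma_s\,ds\right),&h<t\le1,
\end{cases}
\end{equation}
has a unique solution $\hat\gamma\in\A_h$. It is the unique optimal strategy in \eqref{eq:problem}.
\end{enumerate}
\end{theorem}

Thus the delayed delta needs two corrections. The payoff $f$ at time one is replaced by its certainty equivalent $g$ at time $1-h$, and the observed price is shifted by $-\alpha$ times the exposure accumulated since the observation. For example, for $d=1$ and the call $f(x)=(x-b)^+$,
\[
g(z)=\frac1\alpha\log\left[\mathsf N\left(\frac{b-z}{\sqrt h}\right)+e^{\alpha(z-b)+\alpha^2h/2}\,\mathsf N\left(\frac{z-b+\alpha h}{\sqrt h}\right)\right],
\]
where $\mathsf N$ is the standard normal distribution function. For $f(x)=cx^2/2$ with $\alpha hc<1$, we obtain
\begin{equation}\label{eq:quadratic}
\pi_{h,\alpha}(f(W_1))=\frac{c(1-h)}{2(1-\alpha hc)}-\frac1{2\alpha}\log(1-\alpha hc),
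\end{equation}
in agreement with the Gaussian computation in \cite[Section~4]{DolinskyZuk2025}.

Since $f$ is arbitrary, the theorem also covers a drift, known or unknown. Suppose that the observed price is $X_t=W_t+t\Theta$, where $\Theta$ is independent of $W$ and has an arbitrary law $\lambda$. The law of $X$ has density $\Lambda(X_1)$ with respect to Wiener measure, where $\Lambda(x):=\int e^{\theta\cdot x-|\theta|^2/2}\,\lambda(d\theta)$. The optimal value and strategy in this market are therefore given by Theorem~\ref{thm:european} for the payoff $f+\alpha^{-1}\log\Lambda$. The case of $f=0$ and normal $\lambda$ was solved in \cite{Dolinsky2025}. A constant invertible volatility matrix is removed by a linear change of variables.

We turn to path-dependent claims. Fix $0=t_0<\dots<t_m=1$. Assume that $k$ vanishes on $[1,\infty)$ and agrees on each $[t_{i-1},t_i)$ with a function in $C^2([t_{i-1},t_i];\R^{n\times d})$. Let $f:\R^n\to\R$ be Lipschitz with constant $L$, and put
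\begin{equation}\label{eq:F}
F:=f\left(\int_0^1k(t)\,dW_t\right).
\end{equation}
The block $\one_{[0,t_i)}I$ in $k$ produces the argument $W_{t_i}$, and the block $(1-t)^+I$ produces $\int_0^1W_t\,dt$. The equations in the next two theorems may be degenerate. Their solutions are understood as vanishing-viscosity limits, which are constructed in Lemma~\ref{lem:pde}.

\begin{theorem}\label{thm:path}
Let $h\in(0,1)$, $\alpha>0$, let $F$ be given by \eqref{eq:F}, and let $w$ solve \eqref{eq:pde} on $[0,1]\times\R^n$ with $w(1,\cdot)=f$. Then
\begin{equation}\label{eq:pathprice}
\pi_{h,\alpha}(F)=\min_{q\in L^2([0,h];\R^d)}\left\{w\left(0,-\alpha\int_0^hk(s)q(s)\,ds\right)+\frac\alpha2\int_0^h|q(s)|^2\,ds\right\},
\end{equation}
and the minimum can be restricted to the functions $q=k^\top p$ with $p\in\R^n$. There is a unique optimal strategy. It is bounded by $L\|k\|_\infty$ and is the limit in $L^2(dt\otimes d\Pp)$ of the feedback strategies \eqref{eq:epsfeedback}.
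\end{theorem}

To describe the scaling limit, fix $A>0$. For a symmetric matrix $M$ and a Lipschitz function $\varphi$, let $\mathcal S_M\varphi:=u(0,\cdot)$, where
\[
\partial_tu+\frac12\nabla u\cdot M\nabla u=0\quad\text{on }[0,1]\times\R^n,\qquad u(1,\cdot)=\varphi.
\]
Put $\Delta_i:=A(K(t_i-)-K(t_i))$ and $v(1,\cdot):=f$. Successively for $i=m,\dots,1$, define $v$ on $[t_{i-1},t_i)\times\R^n$ by
\begin{equation}\label{eq:limitpde}
\partial_tv+\frac12\Tr\bigl(K(t)D^2v\bigr)-\frac A2\nabla v\cdot K'(t)\nabla v=0,\qquad
v(t_i-,\cdot)=\mathcal S_{\Delta_i}v(t_i,\cdot).
\end{equation}

\begin{theorem}\label{thm:limit}
For $F$ given by \eqref{eq:F}, as $h\downarrow0$,
\[
\pi_{h,A/h}(F)=\min_{q\in\R^d}\left\{v\bigl(0,-Ak(0)q\bigr)+\frac A2|q|^2\right\}+O(\sqrt h).
\]
\end{theorem}

The matrix $\Delta_m$ is nonnegative definite, but at an intermediate monitoring date $\Delta_i$ is typically indefinite. Continuously monitored lookback and barrier options are outside the scope of this theorem.

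The three theorems are proved in Sections~\ref{sec:lower}--\ref{sec:path}. Here we derive three consequences. The first is the scaling limit for European claims without any regularity assumption.

\begin{corollary}\label{cor:limit}
Let $f:\R^d\to\R$ be Borel, with $f(x)\le C+\kappa|x|^2/2$ for some $C$ and some $\kappa\in[0,1/A)$. Put $f^A(z):=\esssup_x\{f(x)-|x-z|^2/(2A)\}$. Then
\begin{equation}\label{eq:eurolimit}
\lim_{h\downarrow0}\pi_{h,A/h}(f(W_1))=\min_{z\in\R^d}\left\{\E\left[f^A(z+W_1)\right]+\frac{|z|^2}{2A}\right\}<\infty.
\end{equation}
If instead $f(x)\ge|x|^2/(2A)-C$, then $\pi_{h,A/h}(f(W_1))=+\infty$ for every $h\in(0,1)$.
\end{corollary}
\begin{proof}
For $\alpha=A/h$, the convex function $G_h(z):=g(z)+|z|^2/(2A)$ is
\[
G_h(z)=\frac hA\log\int_{\R^d}(2\pi h)^{-d/2}\exp\left\{\frac Ah\left(f(x)-\frac{|x|^2}{2A}+\frac{x\cdot z}A\right)\right\}dx.
\]
In the second case the integral diverges for all $z$, and we apply \eqref{eq:price}. In the first case, the convergence of $L^p$ norms to the $L^\infty$ norm gives $G_h(z)\to f^A(z)+|z|^2/(2A)$. By convexity, the convergence is locally uniform. Moreover,
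\[
|z|/A-C'\le G_h(z)\le C'(1+|z|^2),
\]
with $C'$ independent of $h\in(0,1)$. The upper estimate is a Gaussian integral. For the lower one, choose in each of the sets $\{x:s_ix_i\ge1\text{ for all }i\}$, $s\in\{-1,1\}^d$, a bounded subset of positive measure on which $f$ is bounded. Then restrict the integral to the subset whose signs match those of $z$.

By dominated convergence, the convex functions $\Phi(z)=\E[G_h(z+\sqrt T\,W_1)]-dT/(2A)$ converge pointwise, hence locally uniformly, to the function minimized in \eqref{eq:eurolimit}. They are uniformly coercive, so their minima converge.
\end{proof}

Take $d=A=1$ and $f(x)=cx^2/2$ with $c\ge0$. By \eqref{eq:quadratic}, the optimal cost tends to $c/(2(1-c))$ for every $c<1$, whereas the cost of the delayed delta tends to infinity for $c>1/2$ by \cite{Dolinsky2026}. More generally, Corollary~\ref{cor:limit} shows that the optimal cost stays bounded for every Lipschitz payoff, however large its curvature.

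Next, we show that \eqref{eq:BD} does not extend to path-dependent claims.

\begin{corollary}\label{cor:spread}
Let $d=1$ and $F:=|W_{1/2}|-|W_1|$. Then $\lim_{h\downarrow0}\pi_{h,A/h}(F)$ exists and is at least $A/8-1$. On the other hand, $\E[|X_{1/2}|-|X_1|]\le0$ for every martingale $X$. Hence, for $A>8$, the limit is not a supremum over martingale models of the expected payoff minus a nonnegative penalty.
\end{corollary}
\begin{proof}
The limit exists by Theorem~\ref{thm:limit}, and the statement about martingales is Jensen's inequality. Let $\zeta$ be the symmetric tent function with support $[(1-h)/2,(1+h)/2]$ and height $A/4$. Let $\Pp_\pm$ be the Cameron--Martin measures under which $W\mp\zeta$ is a Brownian motion. Their relative entropies are $H(\Pp_\pm\mid\Pp)=\frac12\int_0^1\zeta'(t)^2\,dt=A^2/(8h)$.

Let $\gamma$ be the optimal strategy, which is bounded by Theorem~\ref{thm:path}. On the support of $\zeta$ it is $\F_{(1-h)/2}$-measurable, and $\Pp_\pm=\Pp$ on this $\sigma$-field. Therefore $\E_{\Pp_\pm}[V(\gamma)]=\pm\E[\int_0^1\gamma_t\zeta'(t)\,dt]$. Averaging the two entropy inequalities
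\[
J(F,\gamma)\ge\E_{\Pp_\pm}[F-V(\gamma)]-\frac hAH(\Pp_\pm\mid\Pp)
\]
cancels the gains and leaves
\[
\pi_{h,A/h}(F)\ge\frac12\E\left[\left|W_{1/2}+\frac A4\right|+\left|W_{1/2}-\frac A4\right|\right]-\E[|W_1|]-\frac A8\ge\frac A8-1.\qedhere
\]
\end{proof}

Finally, suppose that every bounded European claim $f(W_1)$ can be sold at time zero for $\int f\,d\nu$. Selling it and hedging optimally yields the certainty equivalent $\int f\,d\nu-\pi_{h,\alpha}(f(W_1))$. The corresponding semistatic problem was solved in \cite{DolinskyZuk2025} for normal $\nu$. In general, its value is that of a Schr\"odinger problem (see \cite{Leonard2014} for background).

\begin{corollary}\label{cor:semistatic}
Let $\nu$ be a probability measure on $\R^d$ with finite first moment and mean zero. Then
\[
\sup_{f\text{ bounded Borel}}\left\{\int f\,d\nu-\pi_{h,\alpha}(f(W_1))\right\}
=\frac1\alpha\inf_\Pi H\bigl(\Pi\mid\operatorname{Law}(W_{1-h},W_1)\bigr),
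\]
where $\Pi$ runs over the couplings of $\operatorname{Law}(W_{1-h})$ and $\nu$.
\end{corollary}
\begin{proof}
For $z\in\R^d$ and a probability measure $\nu'$, let $C_z(\nu')$ be the infimum of the relative entropy with respect to $\operatorname{Law}(z+W_T,z+W_1)$ over couplings of $\operatorname{Law}(z+W_T)$ and $\nu'$. The functional $C_z$ is convex. Its sublevel sets are weakly compact, since this is true of relative entropy. The chain rule for entropy and the Gibbs variational principle give, for bounded Borel $f$,
\[
\sup_{\nu'}\left\{\alpha\int f\,d\nu'-C_z(\nu')\right\}=\alpha w(0,z).
\]
Hence, by the Fenchel--Moreau theorem, $\sup_f\{\int f\,d\nu-w(0,z)\}=C_z(\nu)/\alpha$. By \eqref{eq:price}, the left-hand side of the corollary equals $\alpha^{-1}\sup_z\{C_z(\nu)-|z|^2/(2h)\}$.

Translating the first coordinate, we see that $C_z(\nu)=\inf_\Pi H(\Pi\mid\operatorname{Law}(W_T,z+W_1))$, with $\Pi$ as in the statement. The density of this reference law with respect to $\operatorname{Law}(W_T,W_1)$ at $(x,y)$ is $\exp\{z\cdot(y-x)/h-|z|^2/(2h)\}$. Both marginals of $\Pi$ are centered, so $C_z(\nu)=C_0(\nu)+|z|^2/(2h)$ for every $z$.
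\end{proof}

\section{Auxiliary lemmas}\label{sec:auxiliary}
The first lemma deals with the last interval of length $h$ and with uniqueness.

\begin{lemma}\label{lem:last}
Let $\gamma\in\A_h$, let $\psi:\R^d\to[0,\infty)$ be Borel, and put $P_h\psi(z):=\E[\psi(z+W_h)]$. Then
\begin{equation}\label{eq:last}
\E\left[\psi(W_1)e^{-\alpha\int_T^1\gamma_t\cdot dW_t}\mid\F_T\right]
=e^{\frac{\alpha^2}2\int_T^1|\gamma_t|^2dt}\,P_h\psi\left(W_T-\alpha\int_T^1\gamma_t\,dt\right).
\end{equation}
Moreover, a real-valued claim with a finite price has at most one optimal strategy.
\end{lemma}
\begin{proof}
Given $\F_T$, the restriction of $\gamma$ to $[T,1]$ is a deterministic square-integrable function, and $(W_t-W_T)_{t\ge T}$ is a Brownian motion. Thus \eqref{eq:last} is the Cameron--Martin formula.

Let $\eta$ be the difference of two optimal strategies. Strict convexity of the exponential function gives $V(\eta)=0$. Given $\F_T$, this variable is normal with variance $\int_T^1|\eta_t|^2\,dt$, so $\eta=0$ on $[T,1]$. Repeating the argument on the preceding intervals of length at most $h$ gives $\eta=0$.
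\end{proof}

The next lemma provides the convexity that replaces growth and regularity assumptions on $f$.

\begin{lemma}\label{lem:convex}
The functions in \eqref{eq:gw} take values in $(-\infty,+\infty]$, and $\Phi$ is convex. If $\Phi\not\equiv+\infty$, then $\Phi$ has a unique minimizer $z_*$, the function $w$ is a smooth solution of the backward heat equation on $(0,T]\times\R^d$, and
\begin{equation}\label{eq:monotone}
(x-y)\cdot\bigl(\nabla w(t,x)-\nabla w(t,y)\bigr)\ge-\frac{|x-y|^2}{\alpha h},\qquad t\in(0,T].
\end{equation}
Furthermore, almost surely,
\begin{equation}\label{eq:start}
\lim_{t\downarrow0}w(t,z_*+W_t)=w(0,z_*),\qquad\int_0^T|\nabla w(t,z_*+W_t)|^2\,dt<\infty.
\end{equation}
\end{lemma}
\begin{proof}
The function
\[
G(z):=g(z)+\frac{|z|^2}{2\alpha h}=\frac1\alpha\log\E\left[e^{\alpha f(W_h)+z\cdot W_h/h}\right]
\]
is, up to scaling, the logarithmic Laplace transform of a measure with a positive density. It is therefore convex and lower semicontinuous. Since this measure charges each set $\{x:s_ix_i\ge1\text{ for all }i\}$, $s\in\{-1,1\}^d$, we have $G(z)\ge|z|/(\alpha h)-C$. Consequently, $w$ is well defined and
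\begin{equation}\label{eq:wconvex}
w(t,z)+\frac{|z|^2}{2\alpha h}=\E\left[G(z+W_{T-t})\right]-\frac{d(T-t)}{2\alpha h}.
\end{equation}
In particular, $\Phi$ is convex, coercive and, by Fatou's lemma, lower semicontinuous.

Suppose that $\Phi\not\equiv+\infty$. Then $G$ is finite almost everywhere, hence everywhere by convexity. It follows that $G$ is smooth and strictly convex. So $\Phi$ is strictly convex on its domain and has a unique minimizer $z_*$, and
\[
\int_{\R^d}|g(y)|e^{-|y-z_*|^2/(2T)}\,dy<\infty.
\]
Split $g$ into a smooth compactly supported function and a function that vanishes on a large ball. For $(t,z)$ in a compact subset of $(0,T]\times\R^d$, the last estimate allows us to differentiate the heat integral of the second part any number of times. This proves the smoothness of $w$, and \eqref{eq:monotone} follows from the convexity of \eqref{eq:wconvex}.

Finally, $w(t,z_*+W_t)=\E[g(z_*+W_T)\mid\F_t]$ is a martingale in a Brownian filtration. It is thus continuous on $[0,T]$ and has finite quadratic variation. Together with It\^o's formula on $(0,T]$, this gives \eqref{eq:start}.
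\end{proof}

\begin{lemma}\label{lem:continuity}
Let $\mathcal C$ be a convex set of strategies containing zero, and put $\pi^{\mathcal C}(F):=\inf_{\gamma\in\mathcal C}J(F,\gamma)$. If $\E[e^{c|F|}]<\infty$ and $\E[e^{c|F_j-F|}]\to1$ for every $c>0$, then $\pi^{\mathcal C}(F_j)\to\pi^{\mathcal C}(F)$.
\end{lemma}
\begin{proof}
Let $\theta\in(0,1)$. Using the strategy $\theta\gamma$ for $F_j$ and applying H\"older's inequality, we get
\[
\pi^{\mathcal C}(F_j)\le\theta\pi^{\mathcal C}(F)+(1-\theta)J\left(F+\frac{F_j-F}{1-\theta},0\right).
\]
The same holds with $F$ and $F_j$ interchanged. In both inequalities the last term tends to $(1-\theta)J(F,0)$ as $j\to\infty$. Now let $\theta\uparrow1$.
\end{proof}

This lemma reconciles our definition with that of \cite{BankDolinsky2021}, where only piecewise constant strategies are allowed. For bounded $f$, the strategy \eqref{eq:strategy} is bounded and is continuous on $(h,1]$, so the costs of its time discretizations converge to the optimal cost. By truncation and Lemma~\ref{lem:continuity}, the two definitions of the price agree for all payoffs of strictly subquadratic growth.

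The last lemma is needed only for path-dependent claims. It is a standard continuous-dependence estimate (compare \cite{JakobsenKarlsen2002}), and we include a proof for our equation. We say that a function is piecewise Lipschitz if it is Lipschitz on each interval $[s,s')$ of a finite partition.

\begin{lemma}\label{lem:pde}
Let $\sigma$ and $M$ be piecewise Lipschitz matrix functions on $[r,r']$, with $M$ symmetric, and let $\varphi:\R^n\to\R$ be $L$-Lipschitz. Consider
\begin{equation}\label{eq:general}
\partial_tu+\frac12\Tr(\sigma\sigma^\top D^2u)+\frac12\nabla u\cdot M\nabla u=0,\qquad u(r',\cdot)=\varphi.
\end{equation}
If $\sigma\sigma^\top$ is uniformly positive definite, there is a continuous solution, of class $C^{1,2}$ on each interval $[s,s')$ of the partition, such that $|\nabla u|\le L$ and $u-\varphi$ is bounded. For general $\sigma$, the solutions with the block matrix $(\sigma,\varepsilon I)$ in place of $\sigma$ converge uniformly as $\varepsilon\downarrow0$; we call the limit the solution of \eqref{eq:general}. The solutions $u$ and $\tilde u$ for two sets of such data satisfy
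\begin{equation}\label{eq:stability}
\|u-\tilde u\|_\infty\le\|\varphi-\tilde\varphi\|_\infty
+L\left(\int_r^{r'}|\sigma-\tilde\sigma|^2\,dt\right)^{1/2}+\frac{L^2}2\int_r^{r'}|M-\tilde M|\,dt.
\end{equation}
\end{lemma}
\begin{proof}
Assume first that the equations are uniformly parabolic. For existence, work backward on one interval of the partition at a time. Multiply the nonlinearity $p\cdot Mp$ by a smooth compactly supported function of $p$ that equals one for $|p|\le L$. The gradient of the Gaussian kernel over a time $s$ has $L^1$ norm $O(s^{-1/2})$. So Duhamel's formula defines a contraction for $\nabla u$ in the supremum norm, on time intervals of a fixed small length. The resulting solution is classical by interior parabolic regularity (see \cite{Friedman1964}), and $u-\varphi$ is bounded. For fixed $y$, the bounded function $u(t,x+y)-u(t,x)$ solves a linear parabolic equation with bounded coefficients and no term of order zero. The maximum principle gives $|\nabla u|\le L$, so the cutoff is inactive.

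For \eqref{eq:stability}, we may assume $\|\varphi-\tilde\varphi\|_\infty<\infty$. Fix $\theta>0$ and put
\[
\mu(t):=\sup_{x,y}\left\{u(t,x)-\tilde u(t,y)-\frac{|x-y|^2}{2\theta}\right\},\qquad
c:=\frac{|\sigma-\tilde\sigma|^2}{2\theta}+\frac{L^2}2|M-\tilde M|.
\]
Let $[s,s')$ be contained in one interval of a common partition. For $\eta,C>0$, the function
\[
u(t,x)-\tilde u(t,y)-\frac{|x-y|^2}{2\theta}-\int_t^{s'}c(\tau)\,d\tau-\eta\sqrt{1+|x|^2}-C\eta(s'-t)
\]
attains its maximum on $[s,s']\times\R^{2n}$. Suppose that this happens at a time $t<s'$. At that point
\[
\partial_tu-\partial_t\tilde u+c+C\eta\le0,\qquad|\nabla u-\nabla\tilde u|\le\eta.
\]
Testing the Hessian in $(x,y)$ on the pairs of corresponding columns of $\sigma$ and $\tilde\sigma$ gives
\[
\Tr(\sigma\sigma^\top D^2u)-\Tr(\tilde\sigma\tilde\sigma^\top D^2\tilde u)\le\frac{|\sigma-\tilde\sigma|^2}\theta+\eta|\sigma|^2.
\]
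The two equations then imply $\partial_tu-\partial_t\tilde u+c\ge-\eta(|\sigma|^2/2+L|M|)$. This is a contradiction if $C>\|\sigma\|_\infty^2/2+L\|M\|_\infty$. For such $C$ the maximum is attained at $t=s'$, and letting $\eta\downarrow0$ yields $\mu(s)\le\mu(s')+\int_s^{s'}c\,dt$.

Add these inequalities over the partition, use $\mu(r')\le\|\varphi-\tilde\varphi\|_\infty+L^2\theta/2$, and minimize over $\theta$. By symmetry this proves \eqref{eq:stability} in the uniformly parabolic case. In general, this estimate shows that the solutions for $(\sigma,\varepsilon I)$ are uniformly Cauchy as $\varepsilon\downarrow0$, and it passes to the limit.
\end{proof}

\section{Lower bound}\label{sec:lower}
Proposition~\ref{prop:identity} shows that $e^{\alpha R^\gamma}$ is a local submartingale. Since strategies are unrestricted, we must rule out a loss of expectation of the kind caused by doubling strategies. The delay makes this possible, because $R^\gamma$ charges for a position before it is held.

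\begin{lemma}\label{lem:sub}
Let $w$ be a regular solution of \eqref{eq:pde} on $[0,\bar r]\subset[0,1]$ with $|\nabla w(t,z)|\le C_0(1+|z|)$. Then $\E[e^{\alpha R_{\bar r}^\gamma}]\ge e^{\alpha R_0^\gamma}$ for every $\gamma\in\A_h$.
\end{lemma}
\begin{proof}
We omit the superscript $\gamma$. It suffices to find $\delta\in(0,h]$ such that
\begin{equation}\label{eq:step}
\E\left[e^{\alpha R_{r'}}\right]\ge\E\left[e^{\alpha R_r}\right]\qquad\text{whenever }0\le r<r'\le\bar r\text{ and }r'-r\le\delta.
\end{equation}
We may assume that the left-hand side is finite. For $N\ge1$, define the event
\[
E_N:=\left\{\int_0^{r+h}|\gamma_t|^2\,dt+\left|\int_0^r\gamma_t\cdot dW_t\right|+\left|\int_0^rk(t)\,dW_t\right|\le N\right\}\in\F_r
\]
and the random variables
\[
Q:=\int_{r+h}^{r'+h}|\gamma_t|^2\,dt,\qquad
S:=\sup_{t\in[r,r']}\left|\int_r^tk(s)\,dW_s\right|^2,\qquad
X:=\int_r^{r'}\gamma_t\cdot dW_t.
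\]
Below, $C_1,C_2,C_3$ are positive constants that depend only on $w$, $k$ and $\alpha$. The constant $C(N)$ may also depend on $N$ and may change from line to line.

By \eqref{eq:Z} and the Cauchy--Schwarz inequality, on $E_N$ we have
\begin{equation}\label{eq:Zbound}
\sup_{t\in[r,r']}|Z_t|^2\le C(N)+C_1(S+\delta Q).
\end{equation}
The function $w$ has at most quadratic growth, and $[r+h,r'+h]\subset[r',r'+h]$. Therefore, on $E_N$,
\[
\alpha R_{r'}\ge-C(N)-C_2(S+\delta Q)+\frac{\alpha^2}2Q-\alpha X.
\]
Choose $\delta$ so small that $C_2\delta\le\alpha^2/4$ and $\E[e^{C_2S}]<\infty$. The latter is possible uniformly in $r$, because the coordinates of the martingale defining $S$ have quadratic variation at most $\|k\|_\infty^2\delta$. Then
\[
\frac{\alpha^2}4Q\le C(N)+\alpha R_{r'}+C_2S+\alpha X\qquad\text{on }E_N.
\]
Given $\F_r$, the variable $X$ is centered normal, with variance at most $N$ on $E_N$. H\"older's inequality with three equal exponents now gives
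\begin{equation}\label{eq:energy}
\E\left[\one_{E_N}e^{\alpha^2Q/12}\right]<\infty.
\end{equation}

By \eqref{eq:Zbound} and the bound on $\nabla w$, the process $\xi$ of Proposition~\ref{prop:identity} satisfies
\[
\frac{\alpha^2}2\int_r^{r'}|\xi_t|^2\,dt\le C(N)+C_3\delta(S+\delta Q)\qquad\text{on }E_N.
\]
Decrease $\delta$ so that $2C_3\delta\le C_2$ and $2C_3\delta^2\le\alpha^2/12$. This choice does not depend on $N$, $r$ or $\gamma$. By \eqref{eq:energy} and Cauchy--Schwarz, $\alpha\one_{E_N}\xi$ satisfies Novikov's condition on $[r,r']$. Hence $\E[D_{r,r'}\mid\F_r]=1$ on $E_N$, and \eqref{eq:identity} yields
\[
\E\left[e^{\alpha R_{r'}}\right]\ge\E\left[\one_{E_N}e^{\alpha R_r}D_{r,r'}\right]=\E\left[\one_{E_N}e^{\alpha R_r}\right].
\]
Letting $N\to\infty$ proves \eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:price}]
Take $k=\one_{[0,1)}I$ and fix $\gamma\in\A_h$. For $j\ge1$, set
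\[
\psi_j(x):=\bigl(e^{\alpha f(x)}\wedge j\bigr)\one_{\{|x|\le j\}},\qquad
g_j:=\frac1\alpha\log P_h\psi_j,\qquad
w_j(t,z):=\E\left[g_j(z+W_{T-t})\right].
\]
The function $g_j$ is smooth, and $z+\alpha h\nabla g_j(z)$ is the mean of the probability density proportional to $\psi_j(x)e^{-|x-z|^2/(2h)}$. Thus $|\nabla g_j(z)|\le(j+|z|)/(\alpha h)$, and $w_j$ satisfies the assumptions of Lemma~\ref{lem:sub} on $[0,T]$. Define $R^\gamma$ by \eqref{eq:R} with $w_j$ in place of $w$. By \eqref{eq:last} and Lemma~\ref{lem:sub},
\[
e^{\alpha J(f(W_1),\gamma)}\ge\E\left[\psi_j(W_1)e^{-\alpha V(\gamma)}\right]=\E\left[e^{\alpha R_T^\gamma}\right]\ge e^{\alpha R_0^\gamma}.
\]
Put $z:=Z_0^\gamma=-\alpha\int_0^h\gamma_t\,dt$. Since $|z|^2\le\alpha^2h\int_0^h|\gamma_t|^2\,dt$, we obtain
\[
J(f(W_1),\gamma)\ge w_j(0,z)+\frac{|z|^2}{2\alpha h}.
\]
We have $g_j\uparrow g$, and $g_1$ has at most quadratic growth. By monotone convergence, the right-hand side tends to $\Phi(z)\ge\inf\Phi$.
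\end{proof}

\section{Upper bound by a feedback construction}\label{sec:upper}
If $\Phi\equiv+\infty$, the lower bound already proves \eqref{eq:price}. Assume otherwise, let $z_*$ be as in Lemma~\ref{lem:convex}, and put
\[
k:=\one_{[0,1)}I,\qquad p:=-\frac{z_*}{\alpha h},\qquad s_0:=h\wedge T.
\]
We construct a solution of \eqref{eq:strategy} whose cost is at most $\Phi(z_*)$. For rapidly growing payoffs, $\nabla w$ may be singular at time zero. We therefore begin by switching on the feedback slightly later. For $\varepsilon\in[0,s_0)$, consider
\begin{equation}\label{eq:late}
\gamma_t=p\quad\text{for }t\in[0,h+\varepsilon],\qquad
\gamma_{t+h}=\nabla w(t,Z_t^\gamma)\quad\text{for }t\in(\varepsilon,T].
\end{equation}
For $\varepsilon=0$ this is \eqref{eq:strategy}. Write $Z_t^\gamma=z_*+W_t+U_t$. Then $U=0$ on $[0,\varepsilon]$, and for $t>\varepsilon$ the system becomes
\begin{equation}\label{eq:ode}
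\frac{dU_t}{dt}=\alpha\bigl(\gamma_t-\nabla w(t,z_*+W_t+U_t)\bigr).
\end{equation}
Here $\gamma_t$ is either $p$ or a function of $W_{t-h}$ and $U_{t-h}$.

Fix a Brownian path and a compact subinterval of $(0,T]$ on which $\gamma$ is a known integrable function. Then \eqref{eq:ode} is an ordinary differential equation whose right-hand side is locally Lipschitz in $U$. By \eqref{eq:monotone}, any two solutions $U$ and $\tilde U$ satisfy, for almost every $t$,
\begin{equation}\label{eq:gronwall}
\frac d{dt}|U_t-\tilde U_t|\le\frac{|U_t-\tilde U_t|}h,\qquad
\frac d{dt}|U_t|\le\frac{|U_t|}h+\alpha\bigl|\gamma_t-\nabla w(t,z_*+W_t)\bigr|.
\end{equation}
So solutions are unique and do not explode. They depend measurably on the past of the driving path. For $\varepsilon>0$, solving on successive intervals of length at most $h$ gives a solution $\gamma^\varepsilon\in\A_h$ of \eqref{eq:late}. We denote the associated processes by $U^\varepsilon$ and $R^\varepsilon$.

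On $[0,s_0]$ we have $\gamma_t^\varepsilon=p$ for all $\varepsilon$. By \eqref{eq:start}, the function $b_t:=\alpha|p-\nabla w(t,z_*+W_t)|$ is almost surely integrable. Gronwall's inequality and \eqref{eq:gronwall} give, for $0<\varepsilon'<\varepsilon$,
\[
\sup_{t\le s_0}|U_t^\varepsilon-U_t^{\varepsilon'}|\le e\sup_{t\le\varepsilon}|U_t^{\varepsilon'}|\le e^2\int_0^\varepsilon b_t\,dt.
\]
Thus $U^\varepsilon$ converges uniformly on $[0,s_0]$ to a continuous adapted process $U$. It satisfies $U_0=0$ and solves \eqref{eq:ode} on $(0,s_0]$. By the first inequality in \eqref{eq:gronwall}, it is the only continuous process with these properties. Set
\[
\hat\gamma_t:=p\quad\text{for }t\le h,\qquad
\hat\gamma_{t+h}:=\nabla w(t,z_*+W_t+U_t)\quad\text{for }t\in(0,s_0].
\]
Then $\gamma^\varepsilon\to\hat\gamma$ pointwise on $[0,s_0+h]$.

We next estimate the cost, which will also show that $\hat\gamma$ is square integrable. Apply Proposition~\ref{prop:identity} to $\gamma^\varepsilon$ on $[\varepsilon,s_0]$. The last factor in \eqref{eq:identity} equals one, and a stochastic exponential has expectation at most one. Hence
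\[
\E\left[e^{\alpha(R_{s_0}^\varepsilon-R_\varepsilon^\varepsilon)}\right]\le1.
\]
By \eqref{eq:start}, almost surely,
\[
R_\varepsilon^\varepsilon=w(\varepsilon,z_*+W_\varepsilon)+\frac{\alpha h}2|p|^2-p\cdot W_\varepsilon\longrightarrow\Phi(z_*).
\]
Fatou's lemma, applied first to the time integral in $R_{s_0}^\varepsilon$ and then to the expectation, gives
\begin{equation}\label{eq:fatou}
\E\left[\exp\left\{\alpha\left(w(s_0,z_*+W_{s_0}+U_{s_0})+\frac\alpha2\int_{s_0}^{s_0+h}|\hat\gamma_t|^2\,dt-p\cdot W_{s_0}\right)\right\}\right]\le e^{\alpha\Phi(z_*)}.
\end{equation}
In particular, $\int_0^{s_0+h}|\hat\gamma_t|^2\,dt<\infty$ almost surely. We may therefore integrate \eqref{eq:ode} from zero, which shows that $z_*+W_t+U_t=Z_t^{\hat\gamma}$ on $[0,s_0]$.

If $s_0<T$, continue the solution of \eqref{eq:ode} on successive intervals of length at most $h$, as above. This produces the unique solution $\hat\gamma\in\A_h$ of \eqref{eq:strategy}. The left-hand side of \eqref{eq:fatou} is $\E[\exp(\alpha R_{s_0}^{\hat\gamma})]$. Using \eqref{eq:last} with $\psi=e^{\alpha f}$, and then Proposition~\ref{prop:identity} on $[s_0,T]$ together with $\E[D_{s_0,T}\mid\F_{s_0}]\le1$, we conclude that
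\[
e^{\alpha J(f(W_1),\hat\gamma)}=\E\left[e^{\alpha R_T^{\hat\gamma}}\right]\le\E\left[e^{\alpha R_{s_0}^{\hat\gamma}}\right]\le e^{\alpha\Phi(z_*)}.
\]
With the lower bound, this proves \eqref{eq:price} and the optimality of $\hat\gamma$. There is no other optimal strategy, by Lemma~\ref{lem:last}. Theorem~\ref{thm:european} is proved.

\section{Path-dependent claims}\label{sec:path}
Equation \eqref{eq:pde} may now be degenerate. We regularize it by adding a small nontraded risk to the claim.

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Pass to a product space that carries an independent $n$-dimensional Brownian motion $B$. Define $\widetilde\A_h$ and $\widetilde\pi$ as in \eqref{eq:problem}, using the delayed filtration of $(W,B)$; only $W$ is traded. For $\varepsilon\in(0,1)$, put
\[
F^\varepsilon:=f\left(\int_0^1k(t)\,dW_t+\varepsilon B_1\right).
\]
Let $w^\varepsilon$ solve \eqref{eq:general} on $[0,1]$ with terminal value $f$ and
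\[
\sigma(t)=(k(t),\varepsilon I),\qquad M(t)=\alpha\bigl(K(t)-K(t+h)+\varepsilon^2I\bigr).
\]
By Lemma~\ref{lem:pde}, $|\nabla w^\varepsilon|\le L$ and $w^\varepsilon\to w$ uniformly.

Replace $w$ by $w^\varepsilon$ and $Z^\gamma$ by $Z^\gamma+\varepsilon B$ in \eqref{eq:R}. The computation of $dR^\gamma$ in Proposition~\ref{prop:identity} then acquires the terms $\varepsilon\nabla w^\varepsilon\cdot dB_t-\frac\alpha2\varepsilon^2|\nabla w^\varepsilon|^2\,dt$. So \eqref{eq:identity} holds with $(\xi,\varepsilon\nabla w^\varepsilon)$ and $(W,B)$ in place of $\xi$ and $W$ in the definition of $D$. The proof of Lemma~\ref{lem:sub} applies with this change and with $\int k\,dW+\varepsilon B$ in place of $\int k\,dW$. Lemma~\ref{lem:continuity} and the uniqueness statement in Lemma~\ref{lem:last} hold in the larger filtration with the same proofs.

Let $c_\varepsilon$ be the right-hand side of \eqref{eq:pathprice} with $w^\varepsilon$ in place of $w$, and let $c_0$ be that right-hand side itself. Then $c_\varepsilon\to c_0$. Orthogonal projection onto $\{k^\top p:p\in\R^n\}\subset L^2([0,h];\R^d)$ preserves $\int_0^hkq\,ds$ and does not increase the norm of $q$. On this finite-dimensional space the functionals are continuous and coercive, so the minima are attained. For $\varepsilon>0$, a minimizer satisfies the first-order condition
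\[
q^\varepsilon(t)=k(t)^\top\nabla w^\varepsilon\left(0,-\alpha\int_0^hk(s)q^\varepsilon(s)\,ds\right).
\]
Define $\gamma^\varepsilon\in\widetilde\A_h$ by
\begin{equation}\label{eq:epsfeedback}
\gamma_t^\varepsilon=q^\varepsilon(t)\quad\text{for }t\le h,\qquad
\gamma_{t+h}^\varepsilon=k(t+h)^\top\nabla w^\varepsilon\bigl(t,Z_t^{\gamma^\varepsilon}+\varepsilon B_t\bigr)\quad\text{for }t\in(0,1).
\end{equation}
As in Section~\ref{sec:upper}, this reduces on successive intervals to an ordinary differential equation. Its right-hand side is bounded, and it is locally Lipschitz in the state on each interval $[s,s')$ where $w^\varepsilon$ is of class $C^{1,2}$. So there is a unique solution, and $|\gamma^\varepsilon|\le L\|k\|_\infty$.

For every $\gamma\in\widetilde\A_h$ we have $R_1^\gamma=F^\varepsilon-V(\gamma)$ and $R_0^\gamma\ge c_\varepsilon$. Lemma~\ref{lem:sub} gives $J(F^\varepsilon,\gamma)\ge c_\varepsilon$, while \eqref{eq:identity} gives $J(F^\varepsilon,\gamma^\varepsilon)\le c_\varepsilon$. Hence
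\[
\widetilde\pi(F^\varepsilon)=J(F^\varepsilon,\gamma^\varepsilon)=c_\varepsilon.
\]
Since $|F^\varepsilon-F|\le L\varepsilon|B_1|$, Lemma~\ref{lem:continuity} yields $\widetilde\pi(F)=c_0$. The strategies $\gamma^\varepsilon$ are uniformly bounded, so every exponential moment of $V(\gamma^\varepsilon)$ is bounded uniformly in $\varepsilon$. By Cauchy--Schwarz, $J(F,\gamma^\varepsilon)\to c_0$ as well.

The midpoint of $\gamma^\varepsilon$ and $\gamma^{\varepsilon'}$ has cost at least $c_0$ for the claim $F$. Therefore
\[
\E\left[e^{\alpha F}\left(e^{-\alpha V(\gamma^\varepsilon)/2}-e^{-\alpha V(\gamma^{\varepsilon'})/2}\right)^2\right]
\le e^{\alpha J(F,\gamma^\varepsilon)}+e^{\alpha J(F,\gamma^{\varepsilon'})}-2e^{\alpha c_0}\longrightarrow0
\]
as $\varepsilon,\varepsilon'\downarrow0$. The gains $V(\gamma^\varepsilon)$ are bounded in $L^4$, so they are Cauchy in probability and then in $L^2$. By It\^o's isometry, $\gamma^\varepsilon$ converges in $L^2(dt\otimes d\Pp)$ to some $\hat\gamma\in\widetilde\A_h$ with $|\hat\gamma|\le L\|k\|_\infty$. By Fatou's lemma, $\hat\gamma$ is optimal for $F$ in $\widetilde\A_h$.

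Integrating $\hat\gamma$ with respect to the law of $B$ gives a strategy $\bar\gamma\in\A_h$ with $V(\bar\gamma)=\E[V(\hat\gamma)\mid\F_1]$. By Jensen's inequality, $\bar\gamma$ is also optimal, and uniqueness gives $\hat\gamma=\bar\gamma$. Thus $\hat\gamma\in\A_h$ and $\pi_{h,\alpha}(F)=c_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $h<\min_i(t_i-t_{i-1})$ and $\alpha=A/h$. Constants below do not depend on $h$. The function $w$ of Theorem~\ref{thm:path} solves \eqref{eq:general} with $\sigma=k$ and
\[
M_h(t)=\frac Ah\bigl(K(t)-K(t+h)\bigr)=\begin{cases}
-AK'(t)+O(h),&t_{i-1}\le t<t_i-h,\\
\Delta_i/h+O(1),&t_i-h\le t<t_i.
\end{cases}
\]
Both $w$ and $v$ are $L$-Lipschitz in space. Put $e_i:=\|w(t_i,\cdot)-v(t_i,\cdot)\|_\infty$, so that $e_m=0$. We apply \eqref{eq:stability} three times.

On $[t_i-h,t_i]$, compare $w$ with the solution for $\sigma=0$, $M=\Delta_i/h$ and terminal value $v(t_i,\cdot)$. By a rescaling of time, the value of that solution at $t_i-h$ is $\mathcal S_{\Delta_i}v(t_i,\cdot)=v(t_i-,\cdot)$. Hence
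\[
\|w(t_i-h,\cdot)-v(t_i-,\cdot)\|_\infty\le e_i+C\sqrt h.
\]
On the same interval, compare \eqref{eq:limitpde} with the equation for $\sigma=0$ and $M=0$, whose solution is constant in time. This gives
\[
\|v(t_i-h,\cdot)-v(t_i-,\cdot)\|_\infty\le C\sqrt h.
\]
On $[t_{i-1},t_i-h]$, the equations for $w$ and $v$ have the same $\sigma$, and their matrices $M$ differ by $O(h)$. Altogether, $e_{i-1}\le e_i+C\sqrt h$, and so $e_0=O(\sqrt h)$.

It remains to pass to the limit in \eqref{eq:pathprice}. With $\|q\|_h^2:=h^{-1}\int_0^h|q(s)|^2\,ds$, the functional minimized there is
\[
w\left(0,-\frac Ah\int_0^hk(s)q(s)\,ds\right)+\frac A2\|q\|_h^2.
\]
Consider also the functional obtained by replacing $w$ with $v$ and $k(s)$ with $k(0)$. For both, comparison with $q=0$ shows that the minimization can be restricted to $\|q\|_h\le2L\|k\|_\infty$. On this set they differ by at most $e_0+Ch$. By Jensen's inequality, the second functional is minimized by a constant $q$, and its minimum is the one in the statement of the theorem.
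\end{proof}

\end{document}
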